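\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
\newcommand{\s}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tB}{\widetilde{B}}

\begin{document}

\title[Lower bounds for the mean curvature of biharmonic submanifolds]
{Lower bounds for the mean curvature of biharmonic submanifolds with parallel mean curvature vector field in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact proper biharmonic submanifold $M^m$ with parallel mean curvature vector field in a unit sphere satisfies $|H|\geq m^{-N}$, where $N$ is an absolute constant, whatever the codimension. For constant mean curvature hypersurfaces, not necessarily complete, we obtain $|H|\geq 1/m$, and we classify those with $m|H|\leq\max\{1,(\sqrt m-1)/2\}$ and all those with $m\leq 6$. This completes the classification of proper biharmonic hypersurfaces in $\s^4$, $\s^5$ and $\s^6$. In higher codimension, the values of $m|H|$ are shown to be dense in $[3,\infty)$.
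\end{abstract}

\maketitle

\section{Introduction}

A map $\phi:M\to\widetilde M$ between Riemannian manifolds, with tension field $\tau(\phi)$, is {\it biharmonic} if it solves
$$
\Delta\tau(\phi)+\trace R^{\widetilde M}(d\phi\cdot,\tau(\phi))d\phi\cdot=0,
\qquad \Delta=-\trace\nabla^2 .
$$
This is the Euler--Lagrange equation of the bienergy $\frac12\int_M|\tau(\phi)|^2$ (see \cite{J86}). A submanifold is {\it proper biharmonic} if its inclusion is biharmonic and not minimal.

The standard examples in the unit sphere $\s^n$ are the minimal submanifolds of $\s^{n-1}(1/\sqrt2)$ and the products $M_1^{m_1}\times M_2^{m_2}$, $m_1\neq m_2$, of minimal submanifolds of two spheres of radius $1/\sqrt2$ (see \cite{CMO02}). Their mean curvature vector field $H$ is parallel, and $m|H|$ is a positive integer, $m$ being the dimension. It is natural to ask which values $|H|$ can take on an arbitrary proper biharmonic submanifold with $\nabla^\perp H=0$. Balmu\c s and Oniciuc \cite{BO12}, and independently Wang and Wu \cite{WW12}, proved that
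\begin{equation}\label{eq: known}
|H|\in\Big(0,\frac{m-2}{m}\Big]\cup\{1\}.
\end{equation}
Parallelism matters here, since every number in $(0,1)$ is the constant mean curvature of a proper biharmonic surface in $\s^5$ (see \cite{LO}).

Subsequent work has concerned the upper end of \eqref{eq: known}. For complete hypersurfaces, Nistor \cite{N} excluded an interval of length less than $1/m$ just below $\frac{m-2}{m}$. Andronic and Nistor \cite{AN} replaced $\frac{m-2}{m}$ by $\frac{m-4}{m}$ for a class of extrinsic products. Fu, Hong and Yang \cite{FHY} showed that, for hypersurfaces, the gap in \eqref{eq: known} persists when $|H|$ is not assumed constant.

In codimension one, Balmu\c s, Montaldo and Oniciuc \cite{BMO08} conjectured that every proper biharmonic hypersurface of $\s^{m+1}$ is an open part of
\begin{equation}\label{eq: standard}
\s^m(1/\sqrt2)\quad\text{or}\quad \s^{m_1}(1/\sqrt2)\times\s^{m_2}(1/\sqrt2),\quad m_1+m_2=m,\ m_1\neq m_2 .
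\end{equation}
This is known for $m=2$, and for complete hypersurfaces when $m=3$ (see the account in \cite{N}). For constant mean curvature it is a local problem of Chern type. The analogous local problem for minimal hypersurfaces of $\s^4$ was recently solved in \cite{QT}.

In this paper we study the lower end of \eqref{eq: known}. After a preliminary section, we prove that there is also a gap at zero, uniform in the codimension: for compact submanifolds,
$$
|H|\in\Big[m^{-N},\frac{m-2}{m}\Big]\cup\{1\},
$$
with $N$ an absolute constant (Theorem \ref{th: lower}). No curvature bound is assumed. The difficulty is that biharmonicity does not bound the Weingarten operators in the directions orthogonal to $H$. We therefore split the tangent bundle at each gap in the spectrum of $A_H$, and estimate only certain mixed components of $\nabla^2A_H$, for which the uncontrolled curvature terms vanish.

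We then turn to constant mean curvature hypersurfaces, with no global hypothesis. We prove that they are given by \eqref{eq: standard} whenever $m|H|\leq\max\{1,(\sqrt m-1)/2\}$ or $m\leq6$ (Theorem \ref{th: hyper}). This yields the least possible value of $|H|$ for all odd $m$ and all $m\geq 25$ (Corollary \ref{cor: sharp}), and proves the conjecture above in $\s^4$, $\s^5$ and $\s^6$ (Corollary \ref{cor: BMO}). Finally, we show that in higher codimension $m|H|$ takes a set of values dense in $[3,\infty)$ (Proposition \ref{prop: examples}). We do not obtain the optimal lower bound in higher codimension.

Throughout, manifolds are smooth, connected and without boundary, submanifolds are immersed, and $m\geq2$.

\section{Preliminaries}

We denote by $B$ the second fundamental form of $M^m$ in $\s^n$, and by $A_\eta$ the Weingarten operator of a normal vector $\eta$.

\begin{theorem}[\cite{O02}]\label{th: char}
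A submanifold $M^m$ of $\s^n$ with $\nabla^\perp H=0$ is biharmonic if and only if $\trace B(A_H(\cdot),\cdot)=mH$.
\end{theorem}

In low dimensions the mean curvature of a biharmonic hypersurface is known to be constant.

\begin{theorem}[\cite{BMO10,GLV,FHZ}]\label{th: cmc}
For $m=3,4,5$, every biharmonic hypersurface of $\s^{m+1}$ has constant mean curvature.
\end{theorem}

To dispense with completeness for hypersurfaces we shall need two results from algebraic geometry.

\begin{lemma}[Curve Selection Lemma, \cite{BCR}]\label{lem: curve}
If $\Sigma\subset\R^q$ is semialgebraic and $y_0\in\overline\Sigma$, then there is a real analytic arc $y(s)$ with $y(0)=y_0$ and $y(s)\in\Sigma$ for all small $s>0$.
\end{lemma}

\begin{theorem}[Artin, \cite{A68}]\label{th: Artin}
If $\widehat y\in\R[[t]]^q$ solves a system of real polynomial equations then, for every $k$, the system has a convergent solution which agrees with $\widehat y$ modulo $t^k$.
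\end{theorem}

\section{Main results}

\subsection{The Weingarten operator in the direction of $H$}\quad

Let $M^m$ be proper biharmonic in $\s^n$, with $\nabla^\perp H=0$. Put
$$
\xi=H/|H|,\qquad A=A_\xi,\qquad \delta=m|H|>0 .
$$
By Theorem \ref{th: char}, $\trace A=\delta$ and $|A|^2=m$. At a given point we use an orthonormal basis with $Ae_i=\kappa_ie_i$ and $\kappa_1\leq\dots\leq\kappa_m$, and we write
$$
h_{ijk}=(\nabla_kA)_{ij},\qquad h_{ijkl}=(\nabla_l\nabla_kA)_{ij},\qquad \Theta_{ij}=\sum_{k,l}h_{ikl}h_{jkl}.
$$
By the Codazzi equation $h_{ijk}$ is totally symmetric. Differentiating the constants $\trace A$ and $|A|^2$ gives
\begin{equation}\label{eq: traces}
\sum_ih_{iik}=\sum_i\kappa_ih_{iik}=\sum_ih_{iikl}=0,\qquad \sum_i\kappa_ih_{iikl}=-\Theta_{kl}.
\end{equation}

Let $\varphi$ be the position vector field and $\tB$ the second fundamental form of $M$ in $\R^{n+1}$. Theorem \ref{th: char} and the Ricci equation give
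\begin{equation}\label{eq: B}
\sum_i\tB_{ii}=\delta\xi-m\varphi,\qquad \sum_i\kappa_i\tB_{ii}=m\xi-\delta\varphi,\qquad (\kappa_i-\kappa_j)\tB_{ij}=0 .
\end{equation}
The commutation formula and the Gauss equation read
\begin{equation}\label{eq: Ricci}
h_{ijkl}-h_{ijlk}=(\kappa_i-\kappa_j)R_{ijkl},\qquad R_{ijkl}=\langle\tB_{ik},\tB_{jl}\rangle-\langle\tB_{il},\tB_{jk}\rangle .
\end{equation}
In particular,
\begin{equation}\label{eq: swap}
h_{ijll}=h_{llij}+(\kappa_i-\kappa_l)\langle\tB_{ll},\tB_{ij}\rangle .
\end{equation}
Summing over $l$, and then pairing with $A$, we recover the Simons type formulas of \cite{BO12} in the form
\begin{equation}\label{eq: Simons}
\trace\nabla^2A=\delta(A^2-I),\qquad |\nabla A|^2=\delta G .
\end{equation}
Here and below
$$
G=\trace(A-A^3)=\sum_i(1-\kappa_i)(1+\kappa_i)^2,\qquad F=|A^2-I|^2 .
$$
If $\nabla A=0$, then $A^2=I$ and $\delta$ is a positive integer.

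\begin{lemma}\label{lem: A<1}
If $M$ is compact, then $A\leq I$. Consequently $F\leq(1+\sqrt m)G$.
\end{lemma}

\begin{proof}
Suppose that $\max\kappa_m=1+2\varepsilon>1$, and let $f=\trace(\sqrt m\,I+A)^{2k}$. For large $k$ we have $\kappa_m\geq1+\varepsilon$ at a maximum point of $f$. Since $f$ is a convex function of $A$, \eqref{eq: Simons} gives at that point
\begin{align*}
0\geq\frac{\trace\nabla^2f}{2k\delta}&\geq\sum_i(\sqrt m+\kappa_i)^{2k-1}(\kappa_i^2-1)\\
&\geq2\varepsilon(\sqrt m+1+\varepsilon)^{2k-1}-m(\sqrt m+1)^{2k-1},
\end{align*}
which is false for large $k$.
\end{proof}

\subsection{Compact biharmonic submanifolds with $\nabla^\perp H=0$}\quad

Assume that $M$ is compact. We write $f=O(g)$ if $|f|\leq m^Ng$ for some absolute constant $N$, which may change from line to line. Set
$$
t=|\nabla A|,\qquad J_{ijk}=(\kappa_i-\kappa_j)h_{ijk},\qquad \mathcal E=\int_M\big(t^4+\delta|J|^2\big).
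$$
Thus $J=[A,\nabla A]$. Our aim is to prove that $\int_M|J|^2=O(\mathcal E)$ and $\mathcal E=O(\delta\int_M|J|^2)$. By Lemma \ref{lem: A<1},
\begin{equation}\label{eq: small}
|\trace\nabla^2A|=\delta\sqrt F=O(\sqrt\delta\,t).
\end{equation}

We begin with an integral formula for the tensor fields
$$
\Omega_{ij}=\sum_l(\kappa_i-\kappa_l)^2\langle\tB_{ll},\tB_{ij}\rangle,\qquad V_k=\sum_{i,j}\kappa_ih_{ijk}\tB_{ij}.
$$
Note that, by \eqref{eq: traces} and \eqref{eq: swap},
\begin{equation}\label{eq: Omega}
\sum_l(\kappa_i-\kappa_l)h_{ijll}=\Omega_{ij}+\Theta_{ij}.
\end{equation}

\begin{lemma}\label{lem: integral}
We have $\sum_{i,j}h_{ijk}\tB_{ij}=0$ for all $k$, and
$$
\frac12\int_M\sum_{i,j,k}\big(m-\delta(\kappa_i+\kappa_j+\kappa_k)\big)J_{ijk}^2=\int_M\big(|\Omega|^2+2\langle\Omega,\Theta\rangle+3|V|^2\big).
$$
\end{lemma}

\begin{proof}
Let $S$ be $A$ or $A^2$. Both $S$ and $\tB$ are divergence free, and $\sum_kS_{jk}\tB_{ki}=\sum_k\tB_{jk}S_{ki}$. Taking the divergence in $j$ and using the Codazzi equation, we get
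$$
\sum_{j,k}S_{jk}\nabla_i\tB_{jk}=\sum_{j,k}\tB_{jk}\nabla_jS_{ki}.
$$
For $S=A$ the two sides add up to $\nabla^\perp_i(m\xi-\delta\varphi)=0$, which proves the first assertion. For $S=A^2$ the right-hand side is then $V_i$. Hence $W=\sum_l\kappa_l^2\tB_{ll}$ satisfies $\nabla_i^\perp W=3V_i$.

By \eqref{eq: B}, $\Omega=\langle W,\tB\rangle-mA^2+\delta(A^3-2A)$. Since $J$ is skew in its first two indices, it is orthogonal to the totally symmetric tensors $\langle W,\nabla\tB\rangle$ and $\nabla A$. Therefore
$$
\sum_{i,j,k}J_{ijk}\nabla_i\Omega_{jk}=-3|V|^2+\frac12\sum_{i,j,k}\big(m-\delta(\kappa_i+\kappa_j+\kappa_k)\big)J_{ijk}^2 .
$$
On the other hand, \eqref{eq: Omega} gives $\sum_i\nabla_iJ_{ijk}=-\Omega_{jk}-2\Theta_{jk}$. We conclude by integrating the divergence of $\sum_{i,j,k}J_{ijk}\Omega_{jk}e_i$.
\end{proof}

To estimate $\Omega$ and $V$, fix $r\in\{1,\dots,m-1\}$ and let $\gamma=\gamma_r=\kappa_{r+1}-\kappa_r$. This function is Lipschitz, with $|\grad\gamma|\leq2t$. On $U=\{\gamma>0\}$ the vectors $e_1,\dots,e_r$ span a smooth subbundle $E$. Let $\Pi$ be the orthogonal projection onto $E$. The indices $a,b$ will run over the {\it block} $\{1,\dots,r\}$, and $\alpha,\beta,\mu,\nu$ over the complementary block.

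The diagonal blocks of $\nabla_k\Pi$ vanish. Differentiating $[A,\Pi]=0$ we find, with the same index convention as for $A$,
\begin{equation}\label{eq: Pi}
\Pi_{a\alpha k}=\frac{h_{a\alpha k}}{\kappa_a-\kappa_\alpha},\qquad \Pi_{a\alpha kl}=\frac{h_{a\alpha kl}}{\kappa_a-\kappa_\alpha}+O(t^2/\gamma^2).
\end{equation}
A sum whose indices are restricted to blocks is a contraction with $\Pi$ and $I-\Pi$. It can thus be differentiated as if $E$ were parallel, at the cost of terms carrying an extra factor $O(t/\gamma)$.

We shall integrate by parts on $U$, in the form $\int_U\psi\Div Z=-\int_U\langle\grad\psi,Z\rangle$, with $\psi$ Lipschitz. In each case $\psi\Div Z$, $|\grad\psi||Z|$ and $|\psi Z|/\gamma$ will be bounded. The formula then follows by inserting the cut-off $\min\{1,(\gamma/\varepsilon-1)_+\}$ and letting $\varepsilon\to0$, by dominated convergence.

Call a quadruple of indices {\it odd} if one or three of its entries are at most $r$. Since $\tB_{a\alpha}=0$, we have $R_{ijkl}=0$ for odd quadruples. So the odd components $h_{ijkl}$ are totally symmetric, and the Ricci tensor vanishes on $E\times E^\perp$. Define $Q=Q_r\geq0$ on $U$ by
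$$
Q^2=\sum_{\rm odd}h_{ijkl}^2+\sum_{\alpha,\beta}\Big(\sum_ah_{\alpha\beta aa}\Big)^2+\sum_{a,b}\Big(\sum_\alpha h_{ab\alpha\alpha}\Big)^2,
$$
and extend it by zero to $M$.

\begin{lemma}\label{lem: gap}
For every $r$, $\int_M\gamma_r^2Q_r^2=O(\mathcal E)$.
\end{lemma}

\begin{proof}
Put $u=Q+t^2/\gamma$. Regard $C=A|_{E^\perp}$ as a section of $\operatorname{End}(E^\perp)$, with the induced connection $D$. Then $(D_kC)_{\beta\mu}=h_{\beta\mu k}$. Split the $1$-form $DC$ as $X+Y$, where $X$ vanishes on $E^\perp$ and $Y$ vanishes on $E$. We have
\begin{align*}
(D_lX_a)_{\beta\mu}&=h_{\beta\mu al}+O(t^2/\gamma), & D_lX_\alpha&=\sum_a\Pi_{a\alpha l}X_a,\\
(D_lY_\alpha)_{\beta\mu}&=h_{\beta\mu\alpha l}+O(t^2/\gamma), & D_lY_a&=-\sum_\alpha\Pi_{a\alpha l}Y_\alpha .
\end{align*}
The vector field $Z_k=\sum_l\langle D_lX_k,Y_l\rangle-\langle\Div X,Y_k\rangle$ is therefore $O(tu)$. As in the classical Bochner--Yano formula,
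$$
\Div Z=\sum_{k,l}\langle D_lX_k,D_kY_l\rangle-\langle\Div X,\Div Y\rangle+\sum_{k,l}\langle(D_kD_l-D_lD_k)X_k,Y_l\rangle .
$$

The last sum involves only the Ricci tensor on $E\times E^\perp$, which is zero, and the curvature of $E^\perp$ on the pairs $(e_a,e_\alpha)$, which is $O(t^2/\gamma^2)$ because $R_{a\alpha\beta\mu}=0$. So this sum is $O(t^4/\gamma^2)$.

Up to an error $O(ut^2/\gamma)$, the first sum equals
$$
\sum h_{\beta\mu\alpha a}^2-\sum h_{\beta\mu ab}\Pi_{b\alpha a}h_{\beta\mu\alpha}+\sum h_{\beta\mu\nu\alpha}\Pi_{a\alpha\nu}h_{\beta\mu a}.
$$
Up to the same error, the last two sums here are the divergences of
$$
Z'=\sum h_{\beta\mu a}\Pi_{b\alpha a}h_{\beta\mu\alpha}\,e_b,\qquad Z''=\sum h_{\beta\mu\nu}\Pi_{a\alpha\nu}h_{\beta\mu a}\,e_\alpha .
$$
Indeed, by \eqref{eq: Pi}, the other second derivatives of $A$ in $\Div Z'$ and $\Div Z''$ are $h_{b\alpha ab}$, $h_{\beta\mu\alpha b}$, $h_{a\alpha\nu\alpha}$ and $h_{\beta\mu a\alpha}$, all of which are odd. Both fields are $O(tu)$.

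Finally, $\Div X+\Div Y=\delta(C^2-I)+O(t^2/\gamma)$, so
$$
-\langle\Div X,\Div Y\rangle=\sum_{\beta,\mu}\Big(\sum_ah_{\beta\mu aa}\Big)^2-\delta\langle\Div X,C^2-I\rangle+O(ut^2/\gamma).
$$
Let $Z'''_k=\delta\langle X_k,C^2-I\rangle$. Since $|X|\leq|J|/\gamma$, we have $Z'''=O(\sqrt\delta\,t|J|/\gamma)$ by \eqref{eq: small}, and
$$
\Div Z'''=\delta\langle\Div X,C^2-I\rangle+O(\delta|J|^2/\gamma^2).
$$

Altogether, with $\widehat Z=Z+Z'-Z''+Z'''$,
$$
\sum h_{\beta\mu\alpha a}^2+\sum_{\beta,\mu}\Big(\sum_ah_{\beta\mu aa}\Big)^2=\Div\widehat Z+O\big(ut^2/\gamma+\delta|J|^2/\gamma^2\big).
$$
The same holds with the two blocks interchanged, and the two left-hand sides add up to at least $Q^2/4$. Multiplying by $\gamma^2$ and integrating by parts gives
$$
\int_M\gamma^2Q^2=O\Big(\int_M\big(\gamma Qt^2+t^4+\sqrt\delta\,t^2|J|+\delta|J|^2\big)\Big),
$$
and Young's inequality completes the proof.
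\end{proof}

\begin{lemma}\label{lem: upper}
We have $\int_M|J|^2=O(\mathcal E)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem: integral} it suffices to show that $\int_M|\Omega|^2$ and $\int_M|V|^2$ are $O(\mathcal E)$. We shall use that $|\kappa_i-\kappa_l|$ is the sum of the $\gamma_r$ over those $r$ for which $i$ and $l$ lie in different blocks.

Inserting this in \eqref{eq: Omega} expresses $\Omega_{ij}+\Theta_{ij}$ as a sum of terms $\pm\gamma_r\sum_lh_{ijll}$, with $l$ running over the block which does not contain $i$. Whichever block contains $j$, such a term is $O(\gamma_rQ_r)$. By Lemma \ref{lem: gap}, $\int_M|\Omega|^2=O(\mathcal E)$.

Next, \eqref{eq: B} and \eqref{eq: Ricci} give
$$
(\kappa_i-\kappa_l)^2\langle\tB_{ij},\tB_{ls}\rangle=(\kappa_i-\kappa_s)(h_{ijls}-h_{lsij}).
$$
Using $\sum_{i,j}h_{ijk}\tB_{ij}=0$, and summing over all indices, we obtain
\begin{align*}
2|V|^2&=-\sum(\kappa_i-\kappa_l)^2h_{ijk}h_{kls}\langle\tB_{ij},\tB_{ls}\rangle\\
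&=\sum(\kappa_l+\kappa_s-\kappa_i-\kappa_j)h_{ijk}h_{kls}h_{ijls}\\
&=\sum w\,h_{ijk}h_{kls}h_{ijls}+\frac12\sum(\kappa_l-\kappa_k)h_{ijk}h_{kls}h_{ijls},
\end{align*}
where $w=\frac12(\kappa_k+\kappa_l)+\kappa_s-\kappa_i-\kappa_j$.

As $w$ is symmetric in $k$ and $l$, the smooth vector field $\sum w\,h_{ijk}h_{kls}h_{ijl}\,e_s$ has divergence
$$
2\sum w\,h_{ijk}h_{kls}h_{ijls}+\sum w\,h_{ijk}h_{ijl}h_{klss}+O(t^4).
$$
By \eqref{eq: Omega} and \eqref{eq: Simons}, the middle sum equals
$$
-\langle\Omega+\Theta,\Theta\rangle+\delta\sum(\kappa_k^2-1)(2\kappa_k-\kappa_i-\kappa_j)h_{ijk}^2=O\big(|\Omega|t^2+t^4+\sqrt\delta\,t^2|J|\big).
$$
So the part of $2|V|^2$ containing $w$ has integral $O(\mathcal E)$.

The remaining part is a sum of terms $\pm\frac12\gamma_r\sum' h_{ijk}h_{kls}h_{ijls}$, where in $\sum'$ each index is confined to one block, with $k$ and $l$ in different blocks. If $(i,j,l,s)$ is odd, then $\sum'$ is $O(Q_rt^2)$. Otherwise both $(i,j,k,s)$ and $(k,l,s,s)$ are odd, and
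$$
{\sum}'h_{ijk}h_{kls}h_{ijls}=\Div\Big({\sum}'h_{ijk}h_{kls}h_{ijl}\,e_s\Big)+O(Q_rt^2+t^4/\gamma_r).
$$
In either case the integral of the term is $O\big(\int_M(\gamma_rQ_rt^2+t^4)\big)=O(\mathcal E)$.
\end{proof}

The reverse estimate uses only the Codazzi equation, \eqref{eq: Simons} and $A\leq I$.

\begin{lemma}\label{lem: reverse}
We have $\mathcal E=O\big(\delta\int_M|J|^2\big)$.
\end{lemma}

\begin{proof}
Let $\theta_r=\sum_{i\leq r}(\kappa_i^2-1)$. Since $A\leq I$, the numbers $\kappa_i^2-1$ are first nonnegative and then nonpositive, and their sum is zero. Hence $0\leq\theta_r\leq\sqrt{mF}=O(\sqrt G)$. Summation by parts gives $G=\sum_r\gamma_r\theta_r$. So at each point where $G>0$ there is an $r$ with $\gamma_r\theta_r\geq G/m$, and for this $r$ we have $G=O(\gamma_r^2)$. Setting $\psi_r=\gamma_r\min\{\gamma_r^2,G\}$, we deduce that
\begin{equation}\label{eq: G2}
G^2=O\Big(\sum_r\psi_r\theta_r\Big).
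\end{equation}

Fix $r$ and consider $\Lambda=\kappa_1+\dots+\kappa_r$ on $U$. We have $\nabla_k\Lambda=\sum_ah_{aak}=-\sum_\alpha h_{\alpha\alpha k}$. Using the first expression for $k>r$ and the second for $k\leq r$, we get $\grad\Lambda=O(|J|/\gamma)$. By \eqref{eq: Pi},
$$
\trace\nabla^2\Lambda=\delta\theta_r+2\sum_{a,\alpha,k}\frac{h_{a\alpha k}^2}{\kappa_a-\kappa_\alpha}\geq\delta\theta_r-\frac{2|J|^2}{\gamma^3}.
$$
Moreover $\nabla_kG=-3\sum_i(\kappa_i^2-1)h_{iik}=O(\sqrt G\,t)$, so $\grad\psi_r=O(\gamma\sqrt G\,t)=O(\gamma\sqrt\delta\,G)$. Multiply the last display by $\psi_r\leq\gamma^3$, integrate by parts and sum over $r$. By \eqref{eq: G2},
$$
\delta\int_MG^2=O\Big(\int_M\big(|J|^2+\sqrt\delta\,G|J|\big)\Big).
$$
Thus $\delta\int_MG^2=O(\int_M|J|^2)$, and the lemma follows because $t^4=\delta^2G^2$.
\end{proof}

We can now prove that the mean curvature stays away from zero.

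\begin{theorem}\label{th: lower}
There is an absolute constant $N$ such that every compact proper biharmonic submanifold $M^m$ with parallel mean curvature vector field in $\s^n$ satisfies
$$
|H|\in\Big[m^{-N},\frac{m-2}{m}\Big]\cup\{1\}.
$$
\end{theorem}

\begin{proof}
In view of \eqref{eq: known}, only the lower bound has to be proved. If $J\equiv0$, Lemma \ref{lem: reverse} gives $\nabla A=0$, so $\delta\geq1$. Otherwise, Lemmas \ref{lem: upper} and \ref{lem: reverse} give $0<\int_M|J|^2=O(\delta\int_M|J|^2)$, that is, $1=O(\delta)$. Since $|H|=\delta/m$, we conclude.
\end{proof}

\subsection{Biharmonic hypersurfaces with constant mean curvature}\quad

Now let $n=m+1$, and drop all global assumptions on $M$. We first construct a compact space which replaces $M$ in maximum principle arguments.

Having constant mean curvature, $M$ is real analytic. For $v\in\R^{m+2}$ let $D_v$ denote differentiation along the tangential part of $v$. Let $\mathcal R$ be the real algebra of functions on $M$ generated by the components of $\varphi$ and $\xi$ and all their iterated derivatives by the $D_v$. It is an integral domain. By the Gauss and Weingarten formulas, $\mathcal R$ is also generated by the components of $\varphi$, $\xi$ and $\nabla^kA$, $k\geq0$, regarded as tensors on $\R^{m+2}$.

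Let $\mathcal X$ be the space of algebra homomorphisms $\chi:\mathcal R\to\R$, with the topology of pointwise convergence, and write $f(\chi)$ for $\chi(f)$. At $\chi$ the $\nabla^kA$ become tensors on the $m$-dimensional space $T_\chi=\{\varphi(\chi),\xi(\chi)\}^\perp$, as do $df$ and $\nabla^2f$ for $f\in\mathcal R$. Every polynomial identity between these tensors which holds on $M$ holds at $\chi$, and so do its consequences in an eigenbasis of $A$.

\begin{proposition}\label{prop: max}
Let $0\neq g\in\mathcal R$. There is a nonempty compact set $\mathcal Y\subset\mathcal X$, in which the points with $g\neq0$ are dense, with the following property. Given $\chi\in\mathcal Y$, $v\in T_\chi$ and finitely many $f\in\mathcal R$, there are $\chi_t\in\mathcal Y$, for all small $t\neq0$, such that each of these $f$ satisfies
$$
f(\chi_t)=f(\chi)+t\,df_\chi(v)+\tfrac12t^2\,\nabla^2f_\chi(v,v)+o(t^2).
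$$
\end{proposition}

\begin{proof}
{\it Step 1: $\mathcal X$ is compact.} By \eqref{eq: Simons} and the commutation formulas, $\trace\nabla^2(\nabla^kA)$ is a polynomial in $A,\dots,\nabla^kA$. Starting from $|A|^2=m$ and using
$$
|\nabla^{k+1}A|^2=\tfrac12\trace\nabla^2|\nabla^kA|^2-\langle\nabla^kA,\trace\nabla^2(\nabla^kA)\rangle,
$$
we see inductively that $|\nabla^{k+1}A|^2$ is a combination of complete contractions of $A,\dots,\nabla^kA$. Hence every $f\in\mathcal R$ is bounded on $\mathcal X$, and Tychonoff's theorem applies.

{\it Step 2: $\mathcal R[1/\varrho]$ is finitely generated for some $0\neq\varrho\in\mathcal R$.} We use Ritt's reduction (compare \cite{T02}). We may assume that $\varphi^1,\dots,\varphi^m$ are coordinates on a connected open set. Let $\varrho_0\in\mathcal R$ be the determinant of the inverse metric in these coordinates. Then $\mathcal R[1/\varrho_0]$ is generated by the partial derivatives $\partial^\alpha w_j$ of finitely many functions $w_j$, namely $\varrho_0$ and the components of $\varphi$ and $\xi$.

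Order the pairs $(\alpha,j)$ lexicographically by $(|\alpha|,j,\alpha)$. Call a pair {\it principal} if $\partial^\alpha w_j$ is algebraic over the field generated by its predecessors. Differentiating an equation of minimal degree for it, we find $s\neq0$ such that, for every $\beta\neq0$, $s\,\partial^{\alpha+\beta}w_j$ is a polynomial in the predecessors of $\partial^{\alpha+\beta}w_j$. By Dickson's lemma, all principal pairs arise by differentiation from finitely many of them. Let $\varrho\in\mathcal R$ be the product of the corresponding elements $s$, of $g$, and of a high power of $\varrho_0$.

Every derivative of high order is then either transcendental over its predecessors, or a polynomial in them and $1/\varrho$. So $\mathcal R[1/\varrho]$ is a polynomial ring over a finitely generated algebra $\mathcal R_0$ containing $\varrho^{\pm1}$. Evaluate $\mathcal R_0$ at a point of $M$ where $\varrho\neq0$. If there were a free variable $f/\varrho^k$, with $f\in\mathcal R$, we could assign to it any value, and $f$ would be unbounded on $\mathcal X$. Hence $\mathcal R[1/\varrho]=\mathcal R_0$.

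{\it Step 3.} Let $\mathcal Y$ be the closure of $\mathcal U=\{\chi\in\mathcal X:\varrho(\chi)\neq0\}$. Choose a list $y=(y_1,\dots,y_q)$ in $\mathcal R$, with $y_1=\varrho$ and $\mathcal R_0=\R[y,1/y_1]$, which contains $f$, $D_vf$ and $D_v^2f$ for each given $f$. Then $y$ identifies $\mathcal U$ with the semialgebraic set $\Sigma\subset\R^q$ defined by $y_1\neq0$ and the polynomial relations between the $y_i$. Apply Lemma \ref{lem: curve} at $y(\chi)\in\overline\Sigma$. The resulting arc defines a homomorphism $\Gamma$ from $\mathcal R_0$ to the Laurent series in $s$. By Step 1, $\Gamma(\mathcal R)\subset\R[[s]]$.

Since $D_v$ is a derivation, $f\mapsto\sum_k\Gamma(D_v^kf)t^k/k!$ is a homomorphism $\mathcal R\to\R[[s,t]]$, and it does not annihilate $\varrho$. This remains true after the substitution $s=t^L$, for $L\geq3$ large. We obtain a formal arc $\widehat y(t)$ which satisfies the relations, with $\widehat y_1\neq0$. Its component corresponding to a given $f$ is $(f+tD_vf+\frac12t^2D_v^2f)(\chi)$ modulo $t^3$. By Theorem \ref{th: Artin} there is a convergent arc with the same properties. For small $t\neq0$ it lies in $\Sigma$, and so defines $\chi_t$. Finally, $D_v^2f=\nabla^2f(v,v)$ at $\chi$, because $v\in T_\chi$.
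\end{proof}

Suppose that $\nabla A\not\equiv0$, and take $g=G$. By Proposition \ref{prop: max}, the first and second derivative tests hold at an extremum on $\mathcal Y$ of any smooth function of finitely many elements of $\mathcal R$. In particular, the proof of Lemma \ref{lem: A<1} shows that
\begin{equation}\label{eq: AY}
A\leq I\quad\text{on }\mathcal Y.
\end{equation}
The tests also apply to a simple eigenvalue of $A$, which is locally a smooth function of the traces of the powers of $A$. Its derivatives are given by the usual perturbation formulas.

In the next lemma we follow \cite{N} in using the Laplacian of an extreme principal curvature.

\begin{lemma}\label{lem: large}
If $\delta>m-4$, then $\nabla A=0$.
\end{lemma}

\begin{proof}
Suppose not. On $\mathcal Y$, the operator $P=(I-A)/2$ has eigenvalues $p_1\geq\dots\geq p_m\geq0$, and $\trace P=\trace P^2=e$, where $e=(m-\delta)/2<2$. By \eqref{eq: Simons},
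$$
\trace\nabla^2P=2\delta P(I-P),\qquad |\nabla P|^2=2\delta\sum_ip_i^2(p_i-1).
$$
Wherever $p_1\leq1$, $P$ is a projection, so $G=0$ and $e$ is an integer. Since $G\not\equiv0$ on $\mathcal Y$, it follows that $1<e<2$, and then that $p_1>1$ everywhere.

Write $p_1=1+a$ and $p_2=1-b$, so that $0<a<b\leq1$. The number
$$
z=\sum_{i\geq3}p_i(1-p_i)=a(1+a)-b(1-b)
$$
satisfies $0\leq z\leq e-p_1-p_2<b-a$. Hence $2z<a^2+b^2<b(a+b)$. As $b(1-b)\leq a(1+a)$, this implies $2(1-b)z<a(1+a)(a+b)$. Therefore
$$
\frac{|\nabla P|^2}{2\delta}=\sum_ip_i(p_i-1)(p_i-p_2)\leq a(1+a)(a+b)+(1-b)z<\frac32a(1+a)(a+b).
$$
At a minimum point of $p_1$ we have $P_{11k}=0$ for all $k$, and so
$$
0\leq\trace\nabla^2p_1=-2\delta a(1+a)+2\sum_{j,k\geq2}\frac{P_{1jk}^2}{p_1-p_j}\leq-2\delta a(1+a)+\frac{2|\nabla P|^2}{3(a+b)}<0,
$$
a contradiction.
\end{proof}

For small $\delta$ we use identities of Peng--Terng type \cite{PT83}, together with an operator of Cheng--Yau type \cite{CY77}, namely $f\mapsto\langle I-A,\nabla^2f\rangle$, which is weakly elliptic by \eqref{eq: AY}. Put
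$$
\sigma(r,s,t)=r+s+t,\qquad \Psi(r,s,t)=2(rs+st+tr)-r^2-s^2-t^2 .
$$
For a symmetric function $b$ of three variables write $[b]=\sum_{i,j,k}b(\kappa_i,\kappa_j,\kappa_k)h_{ijk}^2$. Let $K=mF-G^2$. Since $G=\sum_i(\kappa_i-|H|)(1-\kappa_i^2)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq: K}
K\geq\delta^2F/m .
\end{equation}

\begin{lemma}\label{lem: PT}
At every point of $\mathcal X$,
\begin{gather}
\trace\nabla^2G=-3\delta F-2[\sigma],\qquad \langle A,\nabla^2G\rangle=-3K-[3+\Psi],\label{eq: HessG}\\
[m+3+\Psi+2\delta\sigma]+\tfrac32\delta^2F+\tfrac32K\leq0.\label{eq: pointwise}
\end{gather}
\end{lemma}

\begin{proof}
We have $(\nabla^2G)_{kk}=-3\sum_i\kappa_i^2h_{iikk}-6\sum_{i,j}\kappa_ih_{ijk}^2$. Summing over $k$ gives the first formula. By \eqref{eq: swap},
\begin{equation}\label{eq: tij}
h_{iikk}-h_{kkii}=\kappa_k(\kappa_i^2-1)-\kappa_i(\kappa_k^2-1).
\end{equation}
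Hence $\sum_k\kappa_kh_{iikk}=-\Theta_{ii}+m(\kappa_i^2-1)+G\kappa_i$, which gives the second.

Commuting derivatives, with summation over $s$ and $l$,
\begin{align*}
(\trace\nabla^2\nabla A)_{ijk}={}&\nabla_k(\trace\nabla^2A)_{ij}+2h_{sjl}R_{sikl}+2h_{isl}R_{sjkl}+h_{ijs}R_{slkl}\\
&+\kappa_j\nabla_lR_{jikl}+\kappa_i\nabla_lR_{ijkl}.
\end{align*}
By the Gauss equation and \eqref{eq: traces}, the right-hand side is $h_{ijk}$ times
$$
\delta(\kappa_i+\kappa_j)+2(1+\kappa_i\kappa_k)+2(1+\kappa_j\kappa_k)+(m-1+\delta\kappa_k-\kappa_k^2)-(\kappa_i-\kappa_j)^2,
$$
which equals $m+3+\Psi+\delta\sigma$. As $|\nabla A|^2=\delta G$, we get
$$
\tfrac12\delta\trace\nabla^2G=|\nabla^2A|^2+[m+3+\Psi+\delta\sigma].
$$
Finally, \eqref{eq: tij} and Lagrange's identity give
$$
|\nabla^2A|^2\geq3\sum_{i\neq k}h_{iikk}^2\geq\frac32\sum_{i<k}(h_{iikk}-h_{kkii})^2=\frac32K,
$$
and \eqref{eq: pointwise} follows.
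\end{proof}

Consider a point where $A\leq I$ and $G>0$, and let $m\geq5$. Put $x=-\kappa_1>1$, $\omega=3F/(2G)$, and
$$
\mathcal S(\mu,\lambda,\nu)=[m+\mu(3+\Psi)+\lambda\sigma+\nu\omega].
$$
Note that $[\omega]=\frac32\delta F$. We also need the constants
\begin{gather*}
\ell=\sqrt{(m-2)(1-|H|^2)/2}-|H|,\\
d=\sqrt{m-1}-\sqrt{(m-2)/2},\qquad c_0=4\sqrt m-2\sqrt{3(m-1)}.
\end{gather*}
The vector $(\kappa_i-|H|)_i$ is orthogonal to $(1,\dots,1)$ and has squared length $m(1-|H|^2)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq: spectrum}
x^2\leq m-1,\qquad x\leq\ell+d,\qquad \kappa_1+\kappa_2\geq-2\ell .
\end{equation}

\begin{lemma}\label{lem: positive}
Let $X\geq\ell$, $c\geq c_0$ and $\lambda\geq\nu\geq2\mu d>0$, and put $m'=m-\nu c$. Assume that
\begin{itemize}
\item[(a)] $12\mu(m'+3\mu)-(3\lambda-2\nu)^2>0$,
\item[(b)] $m'+3\mu+2\lambda-(4\mu+\lambda-2\nu)x-\mu x^2>0$,
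\item[(c)] $m'+2\mu+\lambda-2(2\mu+\lambda-\nu)X>0$,
\item[(d)] $m'+3\mu+\frac32\lambda-(3\mu+\frac32\lambda-2\nu)x>0$.
\end{itemize}
Then $\mathcal S(\mu,\lambda,\nu)>0$.
\end{lemma}

\begin{proof}
We have $\sum_i(\kappa_i^2-1+\omega\kappa_i/3)^2=m\omega^2/9$. Keeping only the first term gives
$$
\omega\geq\frac{3(x^2-1)}{x+\sqrt m}=2x-4\sqrt m+(x+\sqrt m)+\frac{3(m-1)}{x+\sqrt m}\geq2x-c .
$$
It thus suffices to prove $[b]>0$ for $b=m'+2\nu x+\mu(3+\Psi)+\lambda\sigma$.

For $s\geq-x$ we have $b(s,s,s)\geq m'+3\mu+(3\lambda-2\nu)s+3\mu s^2$, which is positive by (a). Conditions (b) and (d) say that $b(-x,1,1)>0$ and $3b(-x,-x,1)+b(1,1,1)>0$. Let $y=\min\{x,2X-x\}$. Then $b(-x,-y,1)$ exceeds the left-hand side of (c) by $2(2\mu+\lambda-\nu)(X-x)$ if $x\leq X$, and by $2(x-X)(\nu-2\mu(x-X))$ otherwise. By \eqref{eq: spectrum} the excess is nonnegative, so $b(-x,-y,1)>0$.

We claim that
\begin{equation}\label{eq: claim}
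b(r,s,t)>0\quad\text{if } -x\leq r\leq s\leq t\leq1\text{ and } r+s\geq-2X .
\end{equation}
The function $b(r,s,1)$ is concave. Up to interchanging $r$ and $s$, the vertices of the polygon $\{-x\leq r,s\leq1,\ r+s\geq-2X\}$ are $(1,1)$, $(-x,1)$ and $(-x,-y)$. This settles the case $t=1$. The function $b(r,s,s)$ is affine in $s$ and positive at $s=r$ and $s=1$, which settles the case $t=s$. Since $b$ is concave in $t$, the claim follows.

By \eqref{eq: spectrum} and \eqref{eq: claim}, the only coefficients in $[b]$ which may fail to be positive are $b_k=b(-x,-x,\kappa_k)$, $k\geq2$, and this only when $x>X$. In that case $(\kappa_1-|H|)^2>\frac12(m-2)(1-|H|^2)$. The vectors $(1,\dots,1)$, $(\kappa_i-|H|)_i$ and $(h_{iik})_i$ are mutually orthogonal, so Bessel's inequality for $(1,0,\dots,0)$ yields $h_{11k}^2\leq\sum_{i\geq2}h_{iik}^2$. If $b_k\leq0$, the terms of $[b]$ whose indices are a permutation of some $(i,i,k)$ therefore add up to at least
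$$
3\sum_{i\neq1,k}\big(b_k+b(\kappa_i,\kappa_i,\kappa_k)\big)h_{iik}^2+\big(3b_k+b(\kappa_k,\kappa_k,\kappa_k)\big)h_{kkk}^2 .
$$
The first bracket equals $2b(r,r,\kappa_k)$ with $r=(\kappa_1+\kappa_i)/2$. It is positive by \eqref{eq: claim}, since $r,\kappa_k\geq-X$. The second is an affine function of $\kappa_k$, positive at $-x$ and at $1$. So these terms have positive sum unless all the $h_{iik}$ vanish. The groups of terms for different $k$ are disjoint, and $\nabla A\neq0$. Hence $[b]>0$.
\end{proof}

\begin{theorem}\label{th: hyper}
Let $M^m$ be a proper biharmonic hypersurface with constant mean curvature in $\s^{m+1}$. Assume that
$$
m|H|\leq\max\Big\{1,\frac{\sqrt m-1}{2}\Big\}\qquad\text{or}\qquad m\leq6 .
$$
Then $M$ is an open part of one of the hypersurfaces \eqref{eq: standard}.
\end{theorem}

\begin{proof}
If $\nabla A=0$, then $M$ is isoparametric with principal curvatures in $\{-1,1\}$, and the conclusion follows. Suppose that $\nabla A\not\equiv0$. By Lemma \ref{lem: large}, $\delta\leq m-4$. So $m\geq5$, and one of the following holds:
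\begin{itemize}
\item[(1)] $\delta\leq(\sqrt m-1)/2$;
\item[(2)] $5\leq m\leq8$ and $0.6\leq\delta\leq1$;
\item[(3)] $m=6$ and $1\leq\delta\leq3/2$;
\item[(4)] $m=6$ and $3/2\leq\delta\leq2$.
\end{itemize}

In the first three cases, $G>0$ on $\mathcal Y$. Indeed, at a zero of $G$ all the $\kappa_i$ are $\pm1$, so $m+3+\Psi+2\delta\sigma$ takes only the positive values $m+6\pm6\delta$ and $m-2\pm2\delta$. Then \eqref{eq: pointwise} would fail at the nearby points where $G\neq0$.

In these cases we work at a minimum point of $G$. There $\langle I-A,\nabla^2G\rangle\geq0$, that is, $[2\sigma+2\omega-3-\Psi]\leq3K$. Adding $\beta$ times this to \eqref{eq: pointwise} gives
\begin{equation}\label{eq: min}
\mathcal S(1-\beta,\,2\delta+2\beta,\,\delta+2\beta)\leq0,\qquad 0\leq\beta\leq\tfrac12 .
\end{equation}

In case (4) we work at a maximum point of $G$, where $G>0$ and $[\sigma+\omega]\geq0$. By \eqref{eq: K} and \eqref{eq: pointwise}, $\mathcal S(1,2\delta,7\delta/6)\leq0$. Subtracting $(\delta-\frac32)[\sigma+\omega]$, and using $\omega>0$, we get
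\begin{equation}\label{eq: max}
\mathcal S\big(1,\,\delta+\tfrac32,\,\tfrac74\big)\leq0 .
\end{equation}
We show that each case contradicts Lemma \ref{lem: positive}.

{\it Case} (1). For $\beta=\frac12$, \eqref{eq: min} reads
$$
[m+\tfrac12(3-2\sigma+\Psi)]+(\delta+1)[2\sigma+\omega]\leq0 .
$$
The function $3-2\sigma+\Psi=\Psi(1-r,1-s,1-t)$ is concave in each variable, and is at least $-(1+x)^2\geq-2m$ at the vertices of $[-x,1]^3$. So the first term is nonnegative, and the inequality persists when $\delta+1$ is increased to $\tau=(\rho+1)/2$, where $\rho=\sqrt m$. Thus $\mathcal S(\frac12,2\tau-1,\tau)\leq0$.

Take $c=0.54\rho+2/\rho\geq c_0$ and $X=(\rho-1/\rho)/\sqrt2\geq\ell$, and note that $d\leq\tau$. Conditions (a), (c) and (d) say that $m/\tau$ exceeds, respectively,
$$
\tfrac83\tau+c-4,\qquad 2X+c-2,\qquad x+c-3 .
$$
These numbers are at most $1.88\rho-2.66+2/\rho$, $1.96\rho-2+0.6/\rho$ and $1.54\rho-3+2/\rho$. Each of the latter is less than $2\rho-2+1/\rho<m/\tau$. Condition (b) reads $m>\frac12(x+1)^2+\tau(c-4)$, and follows from (d) because $x+1\leq2\tau$.

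{\it Case} (2). Use \eqref{eq: min} with $\beta=\frac13$, $c=2.15$ and $X=\sqrt{(m-2)/2}-1/(2m)$. Here $d<0.92$, so $2\mu d\leq\nu$. The left-hand sides of (a)--(d) are at least
$$
5,\qquad m+3-2x-\tfrac23x^2,\qquad m+0.41-\tfrac{14}{3}X,\qquad m+1.5-\tfrac83x .
$$
The second and fourth are positive since $m\geq x^2+1$. The third is positive since $\frac{14}3X$ is less than $5.25$, $6.22$, $7.05$, $7.80$ for $m=5,6,7,8$.

In the last two cases take $c=2.06$ and $X=\frac32-\frac\delta4$. The inequality $X\geq\ell$ reduces to $(3|H|-1)^2\geq0$. Moreover $d<0.83$, so $2\mu d\leq\nu$ in both cases.

{\it Case} (3). Use \eqref{eq: min} with $\beta=\frac15$. The left-hand sides of (a)--(d) are at least
$$
2,\qquad 10.3-2.8x-0.8x^2,\qquad 0.5\delta^2-2.26\delta+2.376,\qquad 9.1-3.7x .
$$
They are positive, since $\delta\leq\frac32$ and $x\leq X+d<2.1$.

{\it Case} (4). Use \eqref{eq: max}. Now $1<x\leq X+d<2$, and the left-hand sides of (a)--(d) are at least
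$$
15,\qquad 5.39-0.5x-x^2,\qquad 0.5\delta^2-1.125\delta+0.645,\qquad 10.64-4.75x .
$$
These are again positive, and the proof is complete.
\end{proof}

On the hypersurfaces \eqref{eq: standard}, $m|H|$ is a positive integer with the parity of $m$. This gives the following bounds.

\begin{corollary}\label{cor: sharp}
Let $M^m$ be a proper biharmonic hypersurface with constant mean curvature in $\s^{m+1}$. Then $|H|\geq1/m$, with equality if and only if $m=2k+1$ and $M$ is an open part of $\s^k(1/\sqrt2)\times\s^{k+1}(1/\sqrt2)$. If $m=2k\geq26$, then $|H|\geq2/m$, with equality if and only if $M$ is an open part of $\s^{k-1}(1/\sqrt2)\times\s^{k+1}(1/\sqrt2)$.
\end{corollary}

Combining Theorems \ref{th: cmc} and \ref{th: hyper}, we obtain the conjecture of \cite{BMO08} in three further dimensions.

\begin{corollary}\label{cor: BMO}
Every proper biharmonic hypersurface of $\s^4$, $\s^5$ or $\s^6$ is an open part of one of the hypersurfaces \eqref{eq: standard}.
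\end{corollary}

\subsection{Examples with small mean curvature in higher codimension}\quad

By Theorem \ref{th: hyper}, a value of $m|H|$ in a given bounded interval must be an integer when $M$ is a hypersurface of large dimension. This fails in higher codimension. We build examples from real flag manifolds, using the known link between constant mean curvature biharmonic submanifolds and submanifolds of $2$-type (see \cite{BMO08}).

\begin{proposition}\label{prop: examples}
Every open subinterval of $(3,\infty)$ contains $m|H|$ for some compact proper biharmonic submanifold $M^m$ of a unit sphere with $\nabla^\perp H=0$. Moreover, $m$ can be taken arbitrarily large.
\end{proposition}

\begin{proof}
Let $M_1^{2l+1}$ be the manifold of orthonormal pairs $(a,b)$ in $\R^{l+2}$, and put $E_a=aa^T-I/(l+2)$. Give the traceless symmetric matrices the inner product $\frac12\trace(XY)$. For $\theta$ in a compact subinterval of $(0,\infty)$ and $l$ large, consider the immersion
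$$
y=sE_a-tE_b,\qquad s=1+\theta/l,\quad t=1-\theta/l .
$$
The fields $E_a$ and $E_b$ are normal and have tangent derivatives, so they are parallel in the normal bundle. Let $e$ run over an orthonormal basis of $\{a,b\}^\perp$. The rotations of the planes $(a,e)$, $(b,e)$ and $(a,b)$ give an orthogonal tangent basis, with lengths $s$, $t$ and $2$. Summing second derivatives along them,
\begin{align*}
\Delta E_a&=2s^{-2}\big((l+1)E_a+E_b\big)+\tfrac12(E_a-E_b),\\
\Delta E_b&=2t^{-2}\big((l+1)E_b+E_a\big)+\tfrac12(E_b-E_a).
\end{align*}
As $l\to\infty$, the eigenvalues $\lambda_\pm$ of this system satisfy, uniformly in $\theta$,
$$
\lambda_++\lambda_-=4l+5+o(1),\qquad c:=\lambda_+-\lambda_-=\sqrt{64\theta^2+9}+o(1).
$$

Write $y=u+v$, where $u$ and $v$ are constant combinations of $E_a$ and $E_b$ with $\Delta u=\lambda_-u$ and $\Delta v=\lambda_+v$. The function $\langle u,v\rangle$ is constant and has zero integral, so it vanishes. Hence $\lambda_-|u|^2+\lambda_+|v|^2=2l+1$, while $|u|^2+|v|^2=|y|^2=1+o(1/l)$. It follows that
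$$
c(|u|^2-|v|^2)=(\lambda_++\lambda_-)|y|^2-2(2l+1)=3+o(1).
$$
So the continuous function $q=\lambda_+(|u|^2-|v|^2)$ of $\theta$ satisfies $q/l\to6/\sqrt{64\theta^2+9}$. For large $l$ it takes a positive integer value on any prescribed interval.

For such a $\theta$, let $M=M_1\times\s^q(\sqrt{q/\lambda_+})$, let $z$ be the position vector of the second factor, and put $w=v+z$. Then $u$ and $w$ are orthogonal parallel normal fields, $|w|=|u|$ and $\Delta w=\lambda_+w$. Put $\delta=c|u|^2$, and rescale so that $\varphi=u+w$ has length one. The two eigenvalues become $m\mp\delta$, where $m=\dim M$. So the unit parallel normal field $\xi=u-w$ satisfies
$$
\Delta\varphi=m\varphi-\delta\xi,\qquad \Delta\xi=m\xi-\delta\varphi .
$$
The first equation says that $mH=\delta\xi$. Since $\Delta\xi=\trace\tB(A_\xi(\cdot),\cdot)$, the second says that $M$ is biharmonic, by Theorem \ref{th: char}. Finally,
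$$
m|H|=\delta=\tfrac12\big(3+\sqrt{64\theta^2+9}\big)+o(1),
$$
and the limit sweeps out $(3,\infty)$.
\end{proof}

\begin{remark}
The standard products show that the lower bound in Theorem \ref{th: lower} cannot exceed $1/m$ for odd $m$, or $2/m$ for even $m$. We expect these to be the true bounds in every codimension, but our proof does not give them, and it uses compactness. For constant mean curvature hypersurfaces with $m\geq7$, our results do not cover the range $\max\{1,(\sqrt m-1)/2\}<m|H|\leq m-4$.
\end{remark}

\end{document}
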